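\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmSp}{\mathrm{Sp}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{\textbf{The exact threshold for random linear equations
on compact symmetric spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

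\begin{abstract}
On each of the ten classical compact matrix ensembles, random homogeneous
linear equations in the matrix elements are shown to be solvable, with
probability tending to one, exactly when their number does not exceed the
dimension of the ensemble. At the threshold the number of solutions obeys a
law of large numbers, and the solutions are equidistributed. The threshold
and the law of large numbers are also proved for every Laplace eigenspace of
every compact irreducible symmetric space of large dimension.
\\

\noindent
\emph{Keywords}: compact symmetric space, matrix elements, random equations,
minimal submanifold, Kac--Rice formula.\\
Mathematics Subject Classification 2020: 60B20, 53C35, 53C65, 60G60.
\end{abstract}

\section{Introduction}

Let $\cS$ be a unitary, orthogonal or symplectic group, or one of the seven
matrix ensembles attached to the classical compact symmetric spaces
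(Figure~\ref{fig}). Let $X$ be uniformly distributed on $\cS$. A basic aim of
random matrix theory is to describe the joint behavior of linear statistics
\begin{equation}\label{eq:stat}
\operatorname{Re}\Tr(A_1^*X),\ \dots,\ \operatorname{Re}\Tr(A_m^*X).
\end{equation}
Their moments are given by the Weingarten calculus, due to Collins and
\'Sniady \cite{C,CS} for the groups and to Matsumoto \cite{Ma} for the
symmetric spaces. For fixed $m$ they are asymptotically Gaussian as the size
$n$ grows \cite{DDN,CSt}. On the orthogonal group this persists for $m=o(n)$;
see \cite{CM}, and \cite{J} for blocks of entries.

The dimension $d$ of $\cS$ is typically of order $n^2$, and those results say
nothing about $m$ of that order. Even the support of the law of
\eqref{eq:stat} is then unclear. Can all the statistics vanish at once? In
other words, does the system
\begin{equation}\label{eq:system}
\operatorname{Re}\Tr(A_i^*X)=0\quad(1\le i\le m),\qquad X\in\cS,
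\end{equation}
have a solution? Counting dimensions does not decide this over the real
numbers. For instance, the $n$ equations stating that the first row is zero
have no solution in $\rmO(n)$.

We take $A_1,A_2,\dots$ to be independent Gaussian matrices, and prove for all
ten classes that
\begin{equation}\label{eq:main}
\bP[\text{\eqref{eq:system} has a solution}]=
\begin{cases}
1-O\big((\log d)^2/\sqrt d\,\big)&\text{if $m\le d$},\\
0&\text{if $m>d$}.
\end{cases}
\end{equation}
The transition thus takes place at a single equation. For $m=d$ the number of
solutions is asymptotic to its mean, which is explicit. This mean is
$e^{d/4+o(d)}$ in every class, provided that the two blocks of a chiral
ensemble have equal size. Averages over the finite set of solutions are
asymptotically averages over $\cS$, so the formulas of \cite{Ma} compute them
to leading order. We also prove \eqref{eq:main} and the law of large numbers
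for common zeros of random Laplace eigenfunctions on any compact irreducible
symmetric space, uniformly in the eigenvalue.

The mean number of solutions is not new. It follows from Crofton's formula,
and Akhiezer and Kazarnovskii \cite{AK} computed it for eigenfunctions. A
large mean does not, however, show that a typical system is solvable. The
closest concentration results are those of Wschebor \cite{W} and Subag
\cite{Su}, who used the Kac--Rice second moment for large rotationally
invariant polynomial systems on the sphere. There a pair of points has one
invariant, whereas on $\cS$ it has as many as the rank. Random sections of
convex cones are well understood \cite{ALMT}, but convexity does not help
here, because the convex hull of $\cS$ contains $0$.

We also use the second moment. Our main observation is that the Kac--Rice
integrand, apart from a correlation of two determinants, is bounded by the
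error term of the monotonicity formula for minimal submanifolds of spheres.
That formula is classical (see, e.g., \cite{CG}), and minimality has been used
to obtain concentration near equators in \cite{GP}. We bound the correlation
of determinants by a Hermite expansion, a tool applied to random determinants
in \cite{No}. The Gaussian approximation of eigenfunctions by integration by
parts follows an idea of Meckes \cite{Me1}.

Section~2 proves a general theorem for minimal submanifolds. Section~3 applies
it to the classical groups and to the circular, chiral and
Bogoliubov--de~Gennes (BdG) ensembles; the main result is
Theorem~\ref{thm:ten}. Section~4 treats arbitrary eigenspaces, and Section~5
is a brief conclusion.

\begin{figure}[t]\centering\small
\begin{tabular}{|l|l|l|l|l|}\hline
Class&Space&Real span $\cE$ of $\cS$&$d=\dim\cS$&$D=\dim\cE$\\ \hline
A&$\rmU(n)$&complex matrices&$n^2$&$2n^2$\\
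B/D&$\rmO(n)$&real matrices&$n(n-1)/2$&$n^2$\\
C&$\rmSp(2n)$&quaternionic matrices&$n(2n+1)$&$4n^2$\\ \hline
A I&$\rmU(n)/\rmO(n)$&complex symmetric&$n(n+1)/2$&$n(n+1)$\\
A II&$\rmU(2n)/\rmSp(2n)$&complex self-dual&$n(2n-1)$&$2n(2n-1)$\\ \hline
BD I&Grassmannians&traceless Hermitian&&\\
A III&over $\mathbb R,\mathbb C,\mathbb H$&over $\mathbb R,\mathbb C,\mathbb H$
&$\beta ab$&$n-1+\beta\binom n2$\\
C II&$(a+b=n)$&$(\beta=1,2,4)$&&\\ \hline
D III&$\rmO(2n)/\rmU(n)$&$\mathfrak{so}(2n)$&$n(n-1)$&$n(2n-1)$\\
C I&$\rmSp(2n)/\rmU(n)$&$\mathfrak{sp}(2n)$&$n(n+1)$&$n(2n+1)$\\ \hline
\end{tabular}
\caption{\textbf{The ten ensembles.} Their matrix realizations are given in
Section~3.}\label{fig}
\end{figure}

\section{Random sections of minimal submanifolds}

\subsection{Definitions and statements}

Let $\cE$ be a Euclidean space of dimension $D$. Let $M$ be a closed connected
embedded submanifold of its unit sphere, of dimension $d\ge2$. We write $\mu$
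for the normalized volume on $M$, $P_x$ for the orthogonal projection of $\cE$
onto $T_xM$, and $\omega_k$ for the volume of the unit sphere $S^k$. We use
three properties that $M$ may have.
\begin{itemize}
\item $M$ is {\it minimal} if
$\Delta\langle\cdot,e\rangle=-d\langle\cdot,e\rangle$ on $M$ for all $e\in\cE$.
By \cite{T} this is the usual minimality in the sphere.
\item $M$ is {\it isotropic} if
$\int\langle x,e\rangle^2d\mu(x)=|e|^2/D$ for all $e\in\cE$.
\item $M$ has {\it concentration $R$} if
$\mu(|f-\int f\,d\mu|>r)\le2e^{-Rr^2}$ for all $r>0$ and all $f$ that are
$1$-Lipschitz in the geodesic distance.
\end{itemize}

Let $g_1,g_2,\dots$ be independent standard Gaussian vectors in $\cE$, and put
$$
Z_m=\{x\in M \mid \langle g_1,x\rangle=\dots=\langle g_m,x\rangle=0\}.
$$
By parametric transversality, $Z_m$ is almost surely empty for $m>d$, and is
almost surely a (possibly empty) closed submanifold of dimension $d-m$ for
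$m\le d$. Let $V_m$ be its volume, so that $N=V_d$ is a number of points.
Crofton's formula \cite{Sa} states that
\begin{equation}\label{eq:crofton}
\bE V_m=\frac{\omega_{d-m}}{\omega_d}\vol M,\qquad
\text{in particular}\qquad \bE N=\frac{2\vol M}{\omega_d}.
\end{equation}
Applied to $Z_m$ in place of $M$, it gives
$V_m/\bE V_m=\bE[N/\bE N\mid g_1,\dots,g_m]$. Hence, for all $m\le d$,
\begin{equation}\label{eq:reduce}
\bP[Z_m=\emptyset]\le\bE\Big(\frac{V_m}{\bE V_m}-1\Big)^2
\le v(M):=\frac{\bE N^2}{(\bE N)^2}-1 .
\end{equation}

\begin{thm}\label{thm:general}
Let $M$ be minimal.
\begin{enumerate}
\item[(i)] We have $1+v(M)\le\sqrt{\pi(d+1)/2}$.
\item[(ii)] If $M$ is isotropic, then $v(M)\le C(d^{-1}+d^{3/2}D^{-1})$ with an
absolute constant $C$.
\item[(iii)] Let $c>0$. Suppose that $M$ is isotropic, has nonnegative Ricci
curvature and concentration $cd/\log d$, and that $d\le2D/3$. Then
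$v(M)\le C_c(\log d)^2/\sqrt d$, where $C_c$ depends only on $c$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:equi}
Consider a sequence of manifolds as in Theorem~\ref{thm:general}(iii), with
$c$ fixed and $d\to\infty$. On each, choose a Borel function $f$ with
$\int f^2d\mu\le1$. Then
$$
\frac1N\sum_{x\in Z_d}f(x)-\int f\,d\mu\longrightarrow0
\qquad\text{in probability}.
$$
\end{prop}

The proofs occupy the rest of this section.

\subsection{Correlated determinants}

Let $\gamma_k=\sqrt2\,\Gamma(\frac{k+1}2)/\Gamma(\frac k2)$ be the mean length
of a standard Gaussian vector in $\mathbb R^k$. Then $\gamma_k\le\sqrt k$ and
$\gamma_k\gamma_{k+1}=k$. With $B^d$ the unit ball, put
\begin{equation}\label{eq:L}
L=\frac{\gamma_{d+1}}{\gamma_1}=\frac{\omega_d}{2\vol B^d}
\le\sqrt{\pi(d+1)/2}.
\end{equation}
Define a nonincreasing function $\psi$ by $\psi(\kappa)=L$ for $\kappa\le0$ and
$$
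\psi(\kappa)=\min\Big\{L,\ \frac{\sqrt{(d+1)(\kappa+2)}}{\kappa}\Big\}
\qquad(\kappa>0).
$$

\begin{lem}\label{lem:det}
Let $A,A'$ be jointly Gaussian real $d\times d$ matrices, each with independent
standard entries, such that
$\bE[A_{ki}A'_{lj}]=\rho_i\delta_{ij}\delta_{kl}$. Then
$$
\bE|\det A\det A'|\le\psi(\kappa)\,(\bE|\det A|)^2,
\qquad \kappa=\sum_{i=1}^d(1-\rho_i^2).
$$
\end{lem}

\begin{proof}
Write $|\det|=\sum_{\mathbf k}F_{\mathbf k}$, where $F_{\mathbf k}$ is the
Hermite component of degree $k_i$ in the $i$th column for every $i$. The
function is even in each column, so only even $k_i$ occur. Mehler's formula
gives
$$
\bE|\det A\det A'|=\sum_{\mathbf k}\|F_{\mathbf k}\|_2^2\prod_i\rho_i^{k_i}.
$$
Let $\xi_i\in\{0,1\}$ be independent with means $\rho_i^2$. For even $k\ge0$ we
have $\rho_i^k\le\bE\xi_i^k$, where $0^0=1$. We therefore obtain an upper bound
by replacing each $\rho_i$ by $\xi_i$ and averaging.

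Suppose that exactly $l$ of the $\xi_i$ vanish. The two matrices then share
$d-l$ columns, and their other columns are independent. Gram--Schmidt
orthogonalization, starting with the shared columns, shows that in this case
$$
\frac{\bE|\det A\det A'|}{(\bE|\det A|)^2}
=\prod_{k=l+1}^d\frac{k}{\gamma_k^2}
=\prod_{k=l+1}^d\frac{\gamma_{k+1}}{\gamma_k}
=\frac{\gamma_{d+1}}{\gamma_{l+1}}\le L .
$$
To average over $l$, note that
$$
\frac1{\gamma_{l+1}^2}\le\frac{l+2}{(l+1)^2}
\le\frac1{l+1}+\frac2{(l+1)(l+2)}=\int_0^1(1+2u)(1-u)^l\,du .
$$
Since $\bE(1-u)^l\le e^{-\kappa u}$, we get
$\bE\gamma_{l+1}^{-2}\le\kappa^{-1}+2\kappa^{-2}$. Jensen's inequality
completes the proof.
\end{proof}

\subsection{The second moment and the monotonicity formula}

For $x,y\in M$ put
$$
q=\langle x,y\rangle,\qquad z=\sqrt d\,q,\qquad
\tau=\frac1d\Tr(P_xP_y),\qquad s(x,y)=1-\frac{|P_xy|^2}{1-q^2}.
$$
The last quantity is defined for $y\ne\pm x$ and lies in $[0,1]$. When $\bE$
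and $\bP$ are applied to these functions, they refer to $\mu\otimes\mu$.
Define a measure $\nu$ on $M\times M$ by
$$
\int F\,d\nu=\iint_{|q|<1}\frac{F(x,y)\,s(x,y)}{(1-q^2)^{d/2}}\,d\mu(x)d\mu(y)
+\frac{\vol B^d}{\vol M}\int\sum_{x\in M\cap\{\pm y\}}F(x,y)\,d\mu(y).
$$
Put $\Psi(x,y)=\psi(d(1-\tau)-2)$ if $y\ne\pm x$, and $\Psi=L$ otherwise. This
function is symmetric, and for an absolute constant $C$ it satisfies
\begin{equation}\label{eq:Psi}
\Psi\le L,\qquad
\Psi\le\frac{1+C/d}{\sqrt{1-\tau}}\quad\text{if $\tau\le\tfrac34$ and
$y\ne\pm x$}.
\end{equation}

\begin{lem}\label{lem:KR}
For a Borel function $f\ge0$, let $N(f)=\sum_{x\in Z_d}f(x)$. Then
$\bE N(f)=\bE N\int f\,d\mu$ and
$$
\frac{\bE N(f)^2}{(\bE N)^2}\le\int f(x)f(y)\Psi(x,y)\,d\nu .
$$
\end{lem}

\begin{proof}
We use the Kac--Rice formula \cite[Theorem 6.2]{AW}. It concerns a smooth
Gaussian map between spaces of equal dimension whose value at each point has a
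density and whose zeros are almost surely nondegenerate. It states that the
intensity of zeros is that density at $0$, times the conditional mean of the
absolute Jacobian.

Let $H:\cE\to\mathbb R^d$ have rows $g_1,\dots,g_d$. For $x\in M$, the vector
$Hx$ is independent of $H|_{T_xM}$. So $Z_d$ has the constant intensity
$(2\pi)^{-d/2}\bE|\det A|$, where $A$ is a standard Gaussian $d\times d$
matrix. This proves the first assertion.

Next apply the formula to $(x,y)\mapsto(Hx,Hy)$ on the set $y\ne\pm x$. The
density at $0$ is $(2\pi)^{-d}(1-q^2)^{-d/2}$. Conditioning replaces $H$ by
$H\Pi$, where $\Pi$ is the projection onto $\{x,y\}^\perp$. On $T_xM$ the map
$\Pi$ removes the component along the unit vector $(y-qx)/\sqrt{1-q^2}$, so it
multiplies $d$-dimensional volume by $\sqrt{s(x,y)}$. Likewise, on $T_yM$ it
multiplies volume by $\sqrt{s(y,x)}$. If either factor is zero, so is the
intensity.

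Otherwise, choose principal orthonormal bases of $\Pi T_xM$ and $\Pi T_yM$,
and let $\rho_i$ be the cosines of the principal angles. In these bases the two
restrictions of $H$ are matrices as in Lemma~\ref{lem:det}. The space
$T_xM\cap y^\perp$ has codimension at most one in both $T_xM$ and $\Pi T_xM$,
and the same holds with $x$ and $y$ exchanged. It follows that
$\sum_i\rho_i^2\le\Tr(P_xP_y)+2$. The pair intensity relative to
$(\bE N)^2\mu\otimes\mu$ is therefore at most
$$
\frac{\sqrt{s(x,y)s(y,x)}}{(1-q^2)^{d/2}}\,\Psi
\le\frac{s(x,y)+s(y,x)}{2(1-q^2)^{d/2}}\,\Psi .
$$
By symmetry, this yields the absolutely continuous part of $\nu$.

The pairs with $x=\pm y$ are counted by the first assertion. They yield the
singular part of $\nu$, because $1/\bE N=L\vol B^d/\vol M$ by
\eqref{eq:crofton} and \eqref{eq:L}.
\end{proof}

Minimality enters in the next lemma. Put $a_j=\bE z^{2j}/(2j-1)!!$ and
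$b_j=(2j-3)!!/(2^jj!)$, with $(-1)!!=1$. Then $b_j>0$ and
$\sum_{j\ge1}b_ju^j=1-\sqrt{1-u}$ on $[0,1]$.

\begin{lem}\label{lem:mono}
If $M$ is minimal, then
\begin{align}
\nu(|q|\ge t)&\le(1-t^2)^{-d/2}\,\bP[|q|\ge t]\qquad(0\le t<1),\label{eq:tail}\\
\nu(M\times M)&\le1-\sum_{j\ge1}b_ja_j .\label{eq:mass}
\end{align}
\end{lem}

\begin{proof}
For $t\le r<1$ put
$$
h_t(r)=\int_t^r(1-u^2)^{-d/2-1}du,\qquad
k_t(r)=(1-r^2)^{-d/2}-d\cdot r\,h_t(r),
$$
and set $h_t(r)=0$ for $r<t$. Differentiation gives $k_t'=-d\cdot h_t\le0$.

Fix $y$ and regard $q$ as a function of $x$, so that $\nabla q=P_xy$ and
$\Delta q=-d\cdot q$. The vector field $Y=\sgn(q)h_t(|q|)\nabla q$ is locally
Lipschitz away from $\pm y$. Almost everywhere,
$$
\operatorname{div}Y=\mathbf 1_{|q|\ge t}
\Big(k_t(|q|)-\frac{s(x,y)}{(1-q^2)^{d/2}}\Big).
$$
(Both sides vanish almost everywhere on the level set $|q|=t$.)

For small $\varepsilon$, the set $U_\varepsilon=\{|q|>\cos\varepsilon\}$
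consists of one smooth disc around each point of $M\cap\{\pm y\}$. Each disc
has volume $(1+o(1))\varepsilon^d\vol B^d$. Two applications of the divergence
theorem give
$$
\int_{M\setminus U_\varepsilon}\operatorname{div}Y\,d\mu
=\frac{h_t(\cos\varepsilon)}{\vol M}\int_{\partial U_\varepsilon}|\nabla q|
=d\cdot h_t(\cos\varepsilon)\int_{U_\varepsilon}|q|\,d\mu .
$$
Since $h_t(\cos\varepsilon)\sim\varepsilon^{-d}/d$, each disc contributes
$\vol B^d/\vol M$ in the limit. The function $k_t$ is bounded above, so we may
let $\varepsilon\to0$ by monotone convergence. Integrating over $y$, we find
\begin{equation}\label{eq:identity}
\nu(|q|\ge t)=\bE\big[\mathbf 1_{|q|\ge t}\,k_t(|q|)\big].
\end{equation}
Now \eqref{eq:tail} follows from $k_t\le k_t(t)$. For \eqref{eq:mass}, we have
$k_0(0)=1$, $k_0'(0)=0$ and
$k_0''(r)=-d\,(1-r^2)^{-d/2-1}\le-d\,e^{dr^2/2}$. Integrating twice,
$$
k_0(|q|)\le1-\sum_{j\ge1}\frac{z^{2j}}{2^jj!\,(2j-1)} .
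$$
Substitute this in \eqref{eq:identity} with $t=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

\subsubsection{Parts (i) and (ii)}

Lemmas~\ref{lem:KR} and \ref{lem:mono} give $1+v(M)\le\int\Psi\,d\nu$ and
$\nu(M\times M)\le1$. Together with \eqref{eq:L}, this proves (i).

From now on let $M$ be isotropic, and put $\alpha=d/D$. For $e\in\cE$,
integration by parts gives
$\int|P_ye|^2d\mu(y)=d\int\langle y,e\rangle^2d\mu(y)=\alpha|e|^2$. Summing
over an orthonormal basis of $T_xM$, we obtain for every $x$
\begin{equation}\label{eq:means}
\int|P_xy|^2\,d\mu(y)=\int\tau\,d\mu(y)=\alpha .
\end{equation}
The measure $\nu_1=(1-q^2-|P_xy|^2)\,\mu\otimes\mu$ is bounded by both $\nu$
and $\mu\otimes\mu$, and has mass $1-(d+1)/D$. Hence $\nu-\nu_1$ has mass at
most $(d+1)/D$. By \eqref{eq:Psi}, we have $\Psi\le1+C'/d+C'L\tau$ almost
everywhere for $\mu\otimes\mu$, with $C'$ absolute. Therefore
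$$
\int\Psi\,d\nu\le1+\frac{C'}d+C'L\alpha+L\,\frac{d+1}D ,
$$
which proves (ii).

\subsubsection{Part (iii)}

By (i) we may assume that $d$ is large in terms of $c$.

For fixed $x$, both integrands in \eqref{eq:means} are $2$-Lipschitz in $y$.
This is clear for the first. For the second, let $\mathrm{II}$ be the second
fundamental form of $M$ in $\cE$, and let $w\in T_yM$ be a unit vector. The
derivative of $P_y$ along $w$ is $B+B^{\mathrm T}$, where
$B=\mathrm{II}(w,P_y\,\cdot)$. The trace of $\mathrm{II}$ is $-d\cdot y$, and
$\langle\mathrm{II}(w,w),y\rangle=-1$. So the Gauss equation reads
$\|B\|_{\mathrm{HS}}^2=d-\Ric(w,w)\le d$. The derivative of $\tau$ is thus at
most $2\|P_x\|_{\mathrm{HS}}\|B\|_{\mathrm{HS}}/d\le2$ in absolute value.

Put $\delta=2(\log d)^2/\sqrt{cd}$, $\alpha_+=\alpha+\delta\le3/4$ and
$\alpha_-=\max(\alpha-\delta,0)$. By concentration, the set
$$
\cG=\{(x,y)\mid y\ne\pm x,\ \ \alpha_-\le|P_xy|^2\le\alpha_+,\ \
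\tau\le\alpha_+\}
$$
satisfies $\bP[\cG^c]\le\eta:=4\exp(-(\log d)^3)$.

Integration by parts in $x$ gives
$\bE z^{2j}=(2j-1)\,\bE[z^{2j-2}|P_xy|^2]$. Since $z^2\le d$, it follows that
$\alpha_-a_{j-1}-\eta d^j\le a_j\le\alpha_+a_{j-1}+\eta d^j$. Let
$J=\lceil4\log d\rceil$, so that $(3/4)^J\le1/d$ and $J\eta d^J\le1/d$.
Induction from $a_0=1$ yields
\begin{equation}\label{eq:moments}
\alpha_-^j-\frac1d\le a_j\le\alpha_+^j+\frac1d\qquad(1\le j\le J).
\end{equation}
Keeping the first $J$ terms of \eqref{eq:mass}, we obtain
\begin{equation}\label{eq:mass2}
\nu(M\times M)\le\sqrt{1-\alpha_-}+\frac2d .
\end{equation}

For $1\le j\le J$ we have $(1-2j/d)^{-d/2}\le2e^j$ and
$(2j-1)!!\le\sqrt2\,(2j/e)^j$. Thus \eqref{eq:tail} and Markov's inequality
give
\begin{equation}\label{eq:tail2}
\nu(z^2\ge2j)\le2e^j\,\frac{(2j-1)!!}{(2j)^j}\,a_j
\le3\Big(\frac34\Big)^j+\frac3d .
\end{equation}
On the set $z^2<2J$, the measure $\nu$ has no singular part and has density at
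most $2e^J$. Hence $\nu(\cG^c)\le6/d+2e^J\eta=O(1/d)$, and so
\begin{equation}\label{eq:bad}
\int_{\cG^c}\Psi\,d\nu=O(d^{-1/2}).
\end{equation}
Combining \eqref{eq:Psi}, \eqref{eq:mass2} and \eqref{eq:bad},
$$
1+v(M)\le\sqrt{\frac{1-\alpha_-}{1-\alpha_+}}+O(d^{-1/2})
=1+O(\delta+d^{-1/2}).
$$
This proves (iii). \qed

\subsection{Proof of Proposition \ref{prop:equi}}

By passing to subsequences, we may assume that $\alpha\to\alpha_0\in[0,2/3]$.
Suppose first that $0\le f\le1$. Fix $j$, and choose a continuous compactly
supported function $\varphi$ with
$0\le\varphi(z)\le\sqrt{1-\alpha_0}\,e^{z^2/2}$ and with equality on the right
for $z^2\le2j$. Its mean $\bar\varphi$ under the centered Gaussian law of
variance $\alpha_0$ is at most $1$. On $\cG$ we have $s\le1-\alpha_-$. So
Lemma~\ref{lem:KR}, with \eqref{eq:Psi}, \eqref{eq:tail2} and \eqref{eq:bad},
gives
\begin{equation}\label{eq:weighted}
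\frac{\bE N(f)^2}{(\bE N)^2}\le\bE[f(x)f(y)\varphi(z)]
+6\Big(\frac34\Big)^j+o(1).
\end{equation}

We claim that $\varphi(z)$ can be replaced here by $\bar\varphi$. Let $x'$ be a
third independent point and put $z'=\sqrt d\langle x',y\rangle$. The
Cauchy--Schwarz inequality in $y$ bounds the square of the resulting error by
\begin{equation}\label{eq:CS}
\iint\Big|\int(\varphi(z)-\bar\varphi)(\varphi(z')-\bar\varphi)\,d\mu(y)\Big|
\,d\mu(x)d\mu(x').
\end{equation}
Define
$$
\epsilon(x,x')=\int\Big(\big||P_yx|^2-\alpha_0\big|
+\big||P_yx'|^2-\alpha_0\big|+|\langle P_yx,x'\rangle|\Big)\,d\mu(y).
$$
Its mean tends to $0$, because $\bP[\cG^c]\to0$ and
$\bE\langle P_yx,x'\rangle^2=\alpha/D$. For real $u,u'$, let
$\chi(t)=\int e^{it(uz+u'z')}d\mu(y)$. Integration by parts gives
$$
\chi'(t)=-t\int|P_y(ux+u'x')|^2e^{it(uz+u'z')}\,d\mu(y),
$$
and therefore
$$
\big|\chi(1)-e^{-\alpha_0(u^2+u'^2)/2}\big|\le(u^2+u'^2)\,\epsilon(x,x').
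$$
By L\'evy's continuity theorem, the inner integral in \eqref{eq:CS} tends to
$0$ whenever $\epsilon(x,x')$ does. It is also bounded, so the claim follows.

Let $d\to\infty$ and then $j\to\infty$ in \eqref{eq:weighted}. We conclude that
the variance of $N(f)/\bE N$ tends to $0$. By linearity, the same holds for any
uniformly bounded sequence of functions $f$. If only $\int f^2d\mu\le1$ is
known, truncate at height $T$ and use
$\bE N(|f|\mathbf 1_{|f|>T})\le\bE N/T$. Finally, $N/\bE N\to1$ in probability.
\qed

\section{The ten matrix ensembles}

\subsection{Settings}

Matrices carry the inner product $\operatorname{Re}\Tr(X^*Y)$, and
quaternionic matrices are written as complex matrices of twice the size. Put
$J_n=\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$,
$g^{\mathrm D}=J_ng^{\mathrm T}J_n^{\mathrm T}$ and
$I'_{ab}=\operatorname{diag}(I_a,-I_b)$. Each ensemble $\cS$ is the image of a
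classical group $G$ under a map $\Phi$.

\begin{itemize}
\item {\it Classical groups} (A, B/D, C): $\Phi(g)=g$.
\item {\it Circular ensembles}: $\Phi(g)=g^{\mathrm T}g$ on $\rmU(n)$ for A~I,
and $\Phi(g)=g^{\mathrm D}g$ on $\rmU(2n)$ for A~II.
\item {\it Chiral ensembles} (BD~I, A~III, C~II):
$\Phi(g)=g^*I'_{ab}\,g-\frac{a-b}nI$, where $a+b=n$, $a\ge b\ge1$, and $g$ is
an $n\times n$ unitary matrix over $\mathbb R$, $\mathbb C$ or $\mathbb H$.
The scalar term centers the ensemble.
\item {\it BdG ensembles}: $\Phi(g)=g^{\mathrm T}J_ng$ on $\rmO(2n)$ for D~III,
and $\Phi(g)=ig^*I'_{nn}\,g$ on $\rmSp(2n)$ for C~I.
\end{itemize}

In the last seven cases $\cS\simeq G/K$, where $K$ is the fixed group of an
involution $\Omega$. Up to the centering and left multiplication by a fixed
unitary matrix, $\Phi$ is the map $g\mapsto\Omega(g)^{-1}g$ used in \cite{Ma}.

Let $p\in\{n,2n\}$ be the size of the matrices. All points of $\cS$ have the
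same norm $\varrho$. We have $\varrho^2=4pab/n^2$ for chiral ensembles and
$\varrho^2=p$ for the others.

\subsection{The threshold}

Let $A_1,A_2,\dots$ be independent $p\times p$ matrices with independent
standard complex Gaussian entries. Let $V_m$ be the $(d-m)$-dimensional volume
of the solution set of \eqref{eq:system}, and put $N=V_d$.

\begin{thm}\label{thm:ten}
There is an absolute constant $C$ such that the following holds for each of the
ten ensembles with $n\ge3$.
\begin{enumerate}
\item[(i)] If $m>d$, then almost surely \eqref{eq:system} has no solution.
\item[(ii)] If $m\le d$, then
$\bE V_m=\omega_{d-m}\vol\cS/(\varrho^m\omega_d)$, and
$$
\bP[\text{\eqref{eq:system} has no solution}]
\le\bE\Big(\frac{V_m}{\bE V_m}-1\Big)^2\le C\,\frac{(\log d)^2}{\sqrt d}.
$$
\item[(iii)] Let $m=d$, and let $f_n$ be Borel functions on $\cS$ with
$\sup_n\bE|f_n(X)|^2<\infty$, where $X$ is uniform on $\cS$. As $n\to\infty$,
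the difference between $\bE f_n(X)$ and the average of $f_n$ over the $N$
solutions tends to $0$ in probability.
\item[(iv)] Assume $a=b$ in the chiral cases. Then
$\log\bE N=d/4+O(n\log n)$.
\end{enumerate}
\end{thm}

\begin{proof}
The projections of the $A_i$ onto $\cE$ are standard Gaussian vectors, up to a
common factor. The manifold $\cS/\varrho$ has two congruent components in
classes B/D and D~III, and is connected otherwise. It is enough to prove
(i)--(iii) for one component $M$. Part (i) and the formula for $\bE V_m$ were
noted in Section~2.1. For the rest, we verify the hypotheses of
Theorem~\ref{thm:general}(iii).

The differential of $g\mapsto\Omega(g)^{-1}g$ at the identity vanishes on the
Lie algebra of $K$, and is multiplication by $2$ on its orthogonal complement.
By equivariance, lengths in $\cS$ are twice those for the quotient metric of
$G/K$. In all ten cases, then, $M$ is homothetic to a Riemannian quotient of a
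compact group with a bi-invariant metric. In particular it has nonnegative
curvature, and its Laplacian is a multiple of the Casimir operator.

Let $G_0$ be the identity component of $G$. Then $M$ is an orbit of $G_0$ in
$\cE$, or of $G_0\times G_0$ in the three group cases. For $n\ge3$ this real
representation, listed in Figure~\ref{fig}, is irreducible. The covariance
operator of $\mu$ and the Casimir operator are symmetric and commute with the
action, so both are scalars. The first fact says that $M$ is isotropic. The
second says that $\Delta x=-\lambda x$ for a constant $\lambda$, and the
identity $\Delta|x|^2=0$ forces $\lambda=d$. Thus $M$ is minimal.

On $\rmU(k)$, $\mathrm{SO}(k)$ and $\rmSp(2k)$, a $1$-Lipschitz function
deviates from its mean by more than $r$ with probability at most
$2e^{-c_0kr^2}$, for $k\ge3$ and an absolute $c_0>0$
\cite[Theorems 5.16 and 5.17]{Me2}. The map $\Phi/\varrho$ is
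$(2/\varrho)$-Lipschitz and pushes Haar measure on $G_0$ forward to $\mu$. So
$M$ has concentration $c_0n\varrho^2/4$, which in every class is at least an
absolute multiple of $d$.

Figure~\ref{fig} shows that $d/D\le\frac12+O(1/n)$. For large $n$, parts (ii)
and (iii) now follow from \eqref{eq:reduce}, Theorem~\ref{thm:general}(iii) and
Proposition~\ref{prop:equi}. The remaining values of $n$ are covered by
Theorem~\ref{thm:general}(i), after increasing $C$.

For (iv), consider the $n\times n$ unitary group over $\mathbb R$, $\mathbb C$
or $\mathbb H$, with the trace metric scaled so that $|I|^2=n$. Its volume is
given by the classical formula
\begin{equation}\label{eq:hurwitz}
2^{\beta n(n-1)/4}\prod_{k=1}^n\omega_{\beta k-1}\qquad(\beta=1,2,4),
\end{equation}
obtained by fibering over successive spheres. Stirling's formula gives
$\log\omega_{k-1}=\frac k2\log\frac{2\pi e}k+O(\log(k+1))$. It follows that if
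$G'$ is either $G$ or $K$, with dimension $h$ and with $|I|^2=p$, then
$$
\log\vol G'=\frac h2\log\frac{2\pi ep}{h}+\frac h4+O(n\log n).
$$
(The formula is preserved under block sums of two equal groups, which covers
the chiral cases.) For the three groups take $h=d$. In the other cases
$\vol\cS=2^d\vol G/\vol K$, with $\dim G=2d+O(n)$ and $\dim K=d+O(n)$. Either
way $\varrho^2=p$, and we find
$$
\log\frac{\vol\cS}{\varrho^d}=\frac d2\log\frac{2\pi e}{d}+\frac d4+O(n\log n).
$$
The first term on the right is $\log\omega_d+O(\log d)$.
\end{proof}

\begin{example}
Let $d=n(n-1)/2$. With probability tending to one, a uniformly random subspace
of codimension $d$ in the real $n\times n$ matrices contains
$$
(1+o(1))\,\frac{2}{\omega_d}\Big(\frac2n\Big)^{d/2}\prod_{k=1}^n\omega_{k-1}
=e^{n^2/8+O(n\log n)}
$$
orthogonal matrices. A random subspace of codimension $d+1$ almost surely
contains none.
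\end{example}

\begin{example}
For the circular orthogonal ensemble, the Weingarten formula of \cite{Ma} gives
$\bE|x_{11}|^2=2/(n+1)$ and $\bE|x_{12}|^2=1/(n+1)$, and fourth moments of
order $n^{-2}$. Consider the symmetric unitary matrices that solve $n(n+1)/2$
random equations. Over this finite set, the averages of $n|x_{11}|^2$ and
$n|x_{12}|^2$ tend to $2$ and $1$ in probability.
\end{example}

\begin{example}
Let $H_1,\dots,H_m$ be independent traceless GUE matrices of size $n$, and let
$1\le b\le n/2$. If $m\le2b(n-b)$, then with probability tending to one there
is an orthogonal projection $Q$ of rank $b$ with $\Tr(H_iQ)=0$ for all $i$.
This holds uniformly in $b$. For larger $m$ there is almost surely no such $Q$.
\end{example}

\section{Arbitrary eigenspaces}

The matrix elements in Section~3 are Laplace eigenfunctions with small
eigenvalue. We now allow any eigenvalue. Let $\mathcal X$ be a simply connected
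compact irreducible symmetric space of dimension $d$, and let $G$ be its
connected isometry group. Let $\cF$ be a nonzero $G$-invariant space of real
functions satisfying $\Delta f=-\lambda f$, with $\lambda>0$. We give $\cF$ the
$L^2$ inner product of the normalized volume.

\begin{thm}\label{thm:eigen}
Let $N$ be the number of common zeros of $d$ independent standard Gaussian
elements of $\cF$. Then, with an absolute constant $C$,
$$
\bP[N=0]\le\bE\Big(\frac N{\bE N}-1\Big)^2\le C\,\frac{(\log d)^2}{\sqrt d}.
$$
Almost surely, $d+1$ such functions have no common zero.
\end{thm}

The mean is $\bE N=2\omega_d^{-1}(\lambda/d)^{d/2}\vol\mathcal X$, as found in
\cite{AK}.

\begin{proof}
Normalize the metric by the Killing form of $G$, so that
$\Ric=\frac12$. Let $f_1,\dots,f_D$ be an orthonormal basis of $\cF$. By
Takahashi's theorem \cite{T}, the map $D^{-1/2}(f_1,\dots,f_D)$ is an
equivariant minimal immersion into $S^{D-1}$, and it multiplies the metric
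tensor by $\lambda/d$. Its image $M$ is an orbit, hence an embedded
submanifold, and $\mathcal X\to M$ is a finite covering. So $N$ is a fixed
multiple of the count in Section~2. This gives the last assertion, and it
remains to bound $v(M)$.

By construction $M$ is isotropic and has Ricci curvature $d/(2\lambda)$. The
Bakry--\'Emery criterion and Herbst's argument \cite[Chapter 5]{Le} give it
concentration $d/(4\lambda)$. By parts (i) and (ii) of
Theorem~\ref{thm:general}, we may assume that $d$ is large and $D<d^2$. In view
of part (iii), it suffices to show that $\lambda=O(\log d)$, and that
$d\le2D/3$ unless $N$ is constant.

The Lie algebra of $G$ is either a simple algebra $\fg$ or, when $\mathcal X$
is a group, $\fg\oplus\fg$ \cite{He}. Since $d\le\dim\fg$, the algebra $\fg$ is
classical of large rank $r$. An irreducible constituent of $\cF\otimes\mathbb C$
has the form $W$ or $W\otimes W^*$ respectively, where $W$ is a nontrivial
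irreducible $\fg$-module. Let $\varpi$ be its highest weight, $\rho$ the
half-sum of the positive roots, and $\theta$ the highest root. Using the
Killing form, put $t_\zeta=2\langle\varpi,\zeta\rangle$ for each positive root
$\zeta$. The formula for the Casimir eigenvalue gives
$$
\lambda\le2\langle\varpi,\varpi+2\rho\rangle=\sum_{\zeta>0}(t_\zeta^2+t_\zeta).
$$
Since $\langle\theta,\theta+2\rho\rangle=1$, we have
$\langle\rho,\zeta\rangle\le\frac12$. Weyl's dimension formula therefore yields
$$
\prod_{\zeta>0}(1+t_\zeta)\le\dim W<d^2\le9r^4 .
$$
In each classical root system of large rank, there are at least $r-1$ disjoint
pairs of positive roots with sum $\theta$. So $(1+t_\theta)^{r-1}\le9r^4$, and
$0\le t_\zeta\le t_\theta\le1$ for large $r$. Using $2^t\le1+t$ on $[0,1]$, we
obtain $\lambda\le2\sum_\zeta t_\zeta\le4\log_2d$.

For the bound on $d/D$, we use the list of nontrivial irreducible modules of
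dimension less than $\dim\fg$ (see \cite{AVE}). For large $r$ it consists, up
to duality, of the defining module, its symmetric and exterior squares in type
A, and its traceless exterior square in type C. None of those in type A is
self-dual.

If $\mathcal X$ is a group, then $D\ge(\dim W)^2$, and $D\ge2(\dim W)^2$ when
$W$ is not self-dual. The list gives $D\ge(2-o(1))d$. If $\mathcal X$ is not a
group, then $d\le(\dim\fg+r)/2$. By the list, each nontrivial real irreducible
module other than the defining one has dimension at least $(1-o(1))\dim\fg$.
Since $L^2(\mathcal X)$ is multiplicity free, again $D\ge(2-o(1))d$, unless
$\cF$ is the defining module. In that case $M$ is the whole unit sphere, and
$N$ is almost surely constant.
\end{proof}

\section{Conclusion}

On a compact irreducible symmetric space of large dimension, and on each of the
ten matrix ensembles, random homogeneous linear equations remain solvable until
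the dimension is exhausted. The proof rests on the cancellation of three
factors in the second moment. With $\alpha=d/D$, they are asymptotically
\begin{itemize}
\item $(1-\alpha)^{-1/2}$, from the joint density of the equations at two
points;
\item $(1-\alpha)^{-1/2}$, from the correlation of the two Jacobians;
\item $1-\alpha$, from the shrinking of the Jacobians under conditioning.
\end{itemize}
The identity \eqref{eq:identity} controls all pairs of points with large
overlap. Apart from the geometry of the ensemble, only its moments of degree
two and concentration of measure are needed.

Several questions are not settled here. We do not claim that the rate
$(\log d)^2/\sqrt d$ is optimal, and we do not determine the fluctuations of
$N$. The argument is limited to homogeneous equations with Gaussian
coefficients. It also gives no efficient way of finding a solution.

\begin{thebibliography}{99}

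\bibitem{AK} D. Akhiezer and B. Kazarnovskii,
On common zeros of eigenfunctions of the Laplace operator,
Abh. Math. Semin. Univ. Hambg. {\bf 87} (2017), 105--111.

\bibitem{ALMT} D. Amelunxen, M. Lotz, M. B. McCoy, and J. A. Tropp,
Living on the edge: phase transitions in convex programs with random data,
Inf. Inference {\bf 3} (2014), 224--294.

\bibitem{AVE} E. M. Andreev, E. B. Vinberg, and A. G. Elashvili,
Orbits of greatest dimension in semi-simple linear Lie groups,
Funct. Anal. Appl. {\bf 1} (1967), 257--261.

\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor,
{\it Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{CM} S. Chatterjee and E. Meckes,
Multivariate normal approximation using exchangeable pairs,
ALEA {\bf 4} (2008), 257--283.

\bibitem{CG} J. Choe and R. Gulliver,
Isoperimetric inequalities on minimal submanifolds of space forms,
Manuscripta Math. {\bf 77} (1992), 169--189.

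\bibitem{C} B. Collins,
Moments and cumulants of polynomial random variables on unitary groups, the
Itzykson--Zuber integral, and free probability,
Int. Math. Res. Not. 2003, no. 17, 953--982.

\bibitem{CS} B. Collins and P. \'Sniady,
Integration with respect to the Haar measure on unitary, orthogonal and
symplectic group, Comm. Math. Phys. {\bf 264} (2006), 773--795.

\bibitem{CSt} B. Collins and M. Stolz,
Borel theorems for random matrices from the classical compact symmetric spaces,
Ann. Probab. {\bf 36} (2008), 876--895.

\bibitem{DDN} A. D'Aristotile, P. Diaconis, and C. M. Newman,
Brownian motion and the classical groups,
IMS Lecture Notes Monogr. Ser. {\bf 41} (2003), 97--116.

\bibitem{GP} V. Gimeno i Garcia and V. Palmer,
Fat equator effect and minimality in immersions and submersions of the sphere,
arXiv:2404.19416.

\bibitem{He} S. Helgason,
{\it Differential Geometry, Lie Groups, and Symmetric Spaces},
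Academic Press, 1978.

\bibitem{J} T. Jiang,
How many entries of a typical orthogonal matrix can be approximated by
independent normals?, Ann. Probab. {\bf 34} (2006), 1497--1529.

\bibitem{Le} M. Ledoux,
{\it The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.

\bibitem{Ma} S. Matsumoto,
Weingarten calculus for matrix ensembles associated with compact symmetric
spaces, Random Matrices Theory Appl. {\bf 2} (2013), 1350001.

\bibitem{Me1} E. Meckes,
On the approximate normality of eigenfunctions of the Laplacian,
Trans. Amer. Math. Soc. {\bf 361} (2009), 5377--5399.

\bibitem{Me2} E. Meckes,
{\it The Random Matrix Theory of the Classical Compact Groups},
Cambridge Univ. Press, 2019.

\bibitem{No} M. Notarnicola,
Matrix Hermite polynomials, random determinants and the geometry of Gaussian
fields, Ann. H. Lebesgue {\bf 6} (2023).

\bibitem{Sa} L. A. Santal\'o,
{\it Integral Geometry and Geometric Probability}, Addison-Wesley, 1976.

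\bibitem{Su} E. Subag,
Concentration for the zero set of large random polynomial systems,
arXiv:2303.11924.

\bibitem{T} T. Takahashi,
Minimal immersions of Riemannian manifolds,
J. Math. Soc. Japan {\bf 18} (1966), 380--385.

\bibitem{W} M. Wschebor,
On the Kostlan--Shub--Smale model for random polynomial systems. Variance of
the number of roots, J. Complexity {\bf 21} (2005), 773--789.

\end{thebibliography}

\end{document}
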